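\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Decomposing kernel positions: a short proof]{A short proof of the
decomposition theorem for strongly Bernoulli type truncation games on words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hetyei's theorem that the nonempty kernel
positions of a strongly Bernoulli type truncation game are exactly the
concatenations of elementary kernel positions, and that this
decomposition is unique. The proof is a single induction, starting from
the definitions. It also leads to a converse: the theorem holds for no
other Bernoulli type truncation game played on all words over an alphabet.
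\end{abstract}

\maketitle

\section*{Introduction}
In~\cite{Hetyei-SB}, a sequel to~\cite{Hetyei-EKP}, Hetyei studied
two-player games in which a position is a word and a move deletes a final
segment belonging to a fixed set $M$. Such a game is {\em strongly
Bernoulli type} if $M$ contains the nonempty initial segments of all of
its words. His main theorem~\cite[Theorem 2.9]{Hetyei-SB} characterizes
the kernel positions of these games by a unique decomposition into {\em
elementary kernel positions}. From it he derives formulas for the
Bernoulli numbers and polynomials of the second kind and for the number
of connected permutations.

The original proof has four steps. The first shows that elementary kernel
positions are kernel positions. The second, which carries most of the
weight, shows that for a kernel position $u$ the words $v$ and $uv$ have
the same winner~\cite[Proposition 2.8]{Hetyei-SB}. In each of its two
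directions a player follows a strategy for $v$ inside $uv$, and changes
to a strategy for $u$ when the play crosses into $u$. Two inductions then
give the existence and the uniqueness of the decomposition. We know of no
other earlier proof of the general theorem. Inoue and
Inazu~\cite[Section 1]{Inoue-Inazu}, who call truncation games {\em word
subtraction games}, quote it from~\cite{Hetyei-SB}.

In this note we decompose {\em every} word, whether or not it is a kernel
position, and allow a remainder at the end. A nonempty remainder is
exactly what the winning move deletes. The first two steps of the
original proof are then not needed, no sequence of moves has to be
followed, and one induction suffices.

The ingredients are classical. Cutting a word from left to right is the
usual way of decoding a prefix code, see Berstel, Perrin and
Reutenauer~\cite[Chapter 3]{BPR}, and Hetyei locates the leftmost factor
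of a kernel position by the same rule. Checking a proposed set of kernel
positions one move at a time goes back to Bouton~\cite{Bouton}. Inoue and
Inazu~\cite[Section 1]{Inoue-Inazu} set such a check as an exercise for
the special case $M=\{a^n,b^n\::\: n\geq 1\}$. No result from these
sources is assumed below.

After the Preliminaries, which only recall definitions, we prove the
theorem in Section~\ref{s_main}. In Section~\ref{s_other} we use the same
argument to determine all sets $M$ for which its conclusion is true. This
answers the literal form of a question raised
in~\cite[Remark 2.4]{Hetyei-SB}.

\section{Preliminaries}

\subsection{Kernel positions}

In our games two players move alternately, every play is finite, and a
player who cannot move loses. The {\em Grundy number} of a position is
the least nonnegative integer that is not the Grundy number of a position
reachable from it in one move. A {\em kernel position} is one whose
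Grundy number is zero. In other words,
\begin{equation}
\label{E_ker}
\mbox{$w$ is a kernel position}\iff
\mbox{no move leads from $w$ to a kernel position.}
\end{equation}
A {\em winning move} is a move to a kernel position.

\subsection{Truncation games on words}

We use the terminology of~\cite[Section 2]{Hetyei-SB}. Let $\Lambda$ be
an alphabet, finite or infinite, and let $\Lambda^*$ be the set of finite
words over $\Lambda$, including the empty word $\varepsilon$. For
$M\subseteq\Lambda^*\setminus\{\varepsilon\}$, the {\em truncation game
induced by $M$} is played on $\Lambda^*$, with the moves $uv\rightarrow
u$ for $u\in\Lambda^*$ and $v\in M$.

\begin{definition}
The game is {\em Bernoulli type} if $uv\in M$, $v\in M$ and
$u\neq\varepsilon$ imply $u\in M$. It is {\em strongly Bernoulli type} if
$uv\in M$ and $u\neq\varepsilon$ already imply $u\in M$.
\end{definition}

\begin{definition}
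\label{D_elem}
An {\em elementary kernel position} is a nonempty word outside $M$ whose
nonempty proper initial segments all lie in $M$. We write $E$ for the set
of these words, and $E^*$ for the set of concatenations of zero or more
of them.
\end{definition}

One may also restrict the game to a set $P\subseteq\Lambda^*$ that is
closed under making moves. This changes none of the plays starting from a
word in $P$, so the kernel positions of the restriction are the kernel
positions of the full game that lie in $P$. Thus it is enough to prove
the theorem on $\Lambda^*$, and from now on all games are played on
$\Lambda^*$.

\section{Winning by deleting the remainder}
\label{s_main}

\begin{theorem}[Hetyei]
\label{T_main}
In a strongly Bernoulli type truncation game, the nonempty kernel
positions are exactly the words $e_1\cdots e_k$ with $k\geq 1$ and
$e_1,\ldots,e_k\in E$. No word has two such decompositions.
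\end{theorem}
\begin{proof}
Read a word $w$ from left to right, and cut as soon as the letters read
since the last cut (or the start) form a nonempty word outside $M$. This
gives
\begin{equation}
\label{E_cut}
w=e_1\cdots e_k\, r,\qquad k\geq 0,\quad e_1,\ldots,e_k\in E,\quad
r\in M\cup\{\varepsilon\}.
\end{equation}
Call $r$ the {\em remainder} of $w$. By Definition~\ref{D_elem}, any
concatenation of words from $E$ gets cut exactly at the ends of its
factors. So $w\in E^*$ if and only if $r=\varepsilon$, and in that case
its decomposition is unique.

We show by induction on the length that $w$ is a kernel position if and
only if $r=\varepsilon$. The cutting never looks ahead, so by the
induction hypothesis a proper initial segment of $w$ is a kernel position
exactly when it has the form $e_1\cdots e_i$ with $i\geq 0$. If
$r\neq\varepsilon$, deleting $r$ is a move to such a segment. If
$r=\varepsilon$, there is no such move: it would delete $e_{i+1}\cdots
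e_k$ for some $i<k$, and this word is not in $M$ because its initial
segment $e_{i+1}$ is not. (This includes the case $w=\varepsilon$, where
$k=0$.) Now apply~(\ref{E_ker}).
\end{proof}

The winning strategy can be read off from the proof. So
can~\cite[Proposition 2.8]{Hetyei-SB}, the main step of the original
argument, which is part (ii) below.

\begin{corollary}
In a strongly Bernoulli type truncation game:
\begin{itemize}
\item[(i)] the only winning move from a non-kernel position is the
deletion of its remainder;
\item[(ii)] if $u$ is a kernel position, then $uv$ is a kernel position
if and only if $v$ is.
\end{itemize}
\end{corollary}
\begin{proof}
Any other winning move from the word~(\ref{E_cut}) would delete a word
beginning with some $e_{i+1}$, and no such word is in $M$. In (ii) the
cutting starts afresh after $u$, so $uv$ and $v$ have the same remainder.
\end{proof}

\begin{example}
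For $\Lambda=\{a,b\}$ and $M=\{a,b,aa\}$, a game considered
in~\cite[Section 1]{Inoue-Inazu}, we have $E=\{ab,ba,bb,aaa,aab\}$. The
word $baaabaa$ is cut as $ba\,|\,aab\,|\,aa$. Its remainder is $aa$, and
the winning move leads to the kernel position $ba\cdot aab$.
\end{example}

\section{Other truncation games}
\label{s_other}

Hetyei~\cite[Remark 2.4]{Hetyei-SB} asks whether his results extend to
all Bernoulli type truncation games. The cutting~(\ref{E_cut}) is defined
for every $M$, and the proof of Theorem~\ref{T_main} uses the hypothesis
on $M$ only once, to see that $e_{i+1}\cdots e_k\notin M$. This yields
the following criterion.

\begin{proposition}
\label{P_crit}
For the truncation game induced by an arbitrary
$M\subseteq\Lambda^*\setminus\{\varepsilon\}$, the following are
equivalent:
\begin{itemize}
\item[(i)] $E^*\cap M=\emptyset$;
\item[(ii)] the set of kernel positions is $E^*$;
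\item[(iii)] the set of kernel positions is closed under concatenation.
\end{itemize}
\end{proposition}
\begin{proof}
As just noted, the proof of Theorem~\ref{T_main} shows that (i) implies
(ii). Clearly (ii) implies (iii). Assume (iii). The empty word is a
kernel position and every word in $M$ has a move to it, so $M$ contains
no kernel position. A move from $e\in E$ cannot reach $\varepsilon$,
hence it reaches a word in $M$. Thus $e$ is a kernel position, as
in~\cite[Lemma 2.7]{Hetyei-SB}. By (iii) every word in $E^*$ is a kernel
position, and (i) follows.
\end{proof}

\begin{corollary}
\label{C_conv}
A Bernoulli type truncation game satisfies the conditions of
Proposition~\ref{P_crit} if and only if it is strongly Bernoulli type.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{T_main}. For the other, assume $E^*\cap
M=\emptyset$ and cut a word $w\in M$ as in~(\ref{E_cut}). Since $w\notin
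E^*$, we have $r\in M$. If $k\geq 1$, the Bernoulli property gives
$e_1\cdots e_k\in M$, a contradiction. So $w$ is not cut at all, which
means that all of its nonempty initial segments lie in $M$.
\end{proof}

\begin{example}
Outside the Bernoulli type games the criterion gives more than
Theorem~\ref{T_main}. Let $\Lambda=\{a,b\}$, and let $M$ consist of the
words $a^n$ and $b^n$ for $n\geq 1$, together with any set of words
ending in $aa$. Then $E=\{a^nb,\,b^na\::\: n\geq 1\}$. Every nonempty
word in $E^*$ ends in $ab$ or $ba$, so $E^*\cap M=\emptyset$, and $E^*$
is the set of kernel positions. This recovers another exercise
in~\cite[Section 1]{Inoue-Inazu}. If $baa\in M$, the game is not
Bernoulli type, since $a\in M$ and $ba\notin M$.
\end{example}

\section{Concluding remarks}

Our factors are the same as those in~\cite{Hetyei-SB}, and we assumed no
finiteness of $\Lambda$ or $M$. Hence the enumerative applications in
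that paper may be based on Section~\ref{s_main} without any change.

By Corollary~\ref{C_conv}, the kernel positions of a Bernoulli type game
that is not strongly Bernoulli type are never closed under concatenation.
Therefore no other choice of elementary factors can make
Theorem~\ref{T_main} true for such a game. This does not rule out a
description of a different kind, for instance one in which the admissible
factors depend on the letters preceding them.

\end{document}
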